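# LEARNING HOW FAR TO TRUST A SOURCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent hears a sequence of reports from a source, together with the experiments said to have produced them. We observe only her preferences over bets on the state. Suppose she obeys the sure-thing principle, over experiments and over reports, and ignores experiments whose results she has not heard. We show that, under a nondegeneracy condition, she must be a Bayesian who is learning a permanent type of the source. Each type is a way of sampling the wrong state, falsifying a result, or rerunning the experiment, and her entire prior over types is identified. Neither Bayes' rule nor indifference to the order of reports is assumed. Two further axioms yield the limited-trust model of Noor and Yang (2026) with unknown trust. In that model, repeating a yes/no experiment need not dispel distrust, but randomizing it convinces every agent who allows that more than a quarter of reports are genuine. The quarter is sharp.

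## 1. Introduction

Trust is built and lost over time. Each study from a laboratory bears on the question at issue and also on the laboratory, so it changes how the next study will be read. Models of this process posit a list of source types and a prior over them. What behavior does such a model rule out? Can its ingredients be recovered from beliefs about the state? Are there other coherent ways to distrust a source?

Noor and Yang (2026) address these questions for one signal. Under four axioms, and with at least four states, their agent updates as though the stated experiment $\sigma$ had been replaced by $\tau\sigma+(1-\tau)\rho$, where $\tau$ is her trust and $\rho$ is a fixed alternative. One signal cannot reveal how trust evolves. A source who is honest forever with probability $\tau$ looks the same as one who is honest on each occasion with probability $\tau$. When they turn to two signals, they assume the latter.

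In this paper we characterize updating on arbitrarily many signals. We keep their Informational Sure-Thing Principle, apply the same principle to reports, and require that an experiment whose result is withheld be ignored. Our first main result shows that, with three or more states and a weak richness condition, these axioms force

$$
p(\omega\mid \sigma_1,s_1,\dots,\sigma_T,s_T)\ \propto\ \int\prod_{t=1}^T\theta(s_t\mid\sigma_t)\,\mu(\omega,d\theta).
$$

Here $\mu$ is a unique joint prior over the state and the source's *type* $\theta$. A type specifies how reports are distributed under each stated experiment. Types are confined to a finite-dimensional family, and each describes a concrete way of mishandling an experiment. The axioms mention neither types nor forecasts, and the agent never bets on the source. Yet they deliver Bayes' rule, the absence of order effects, and the content of her doubts.

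Our second main result adds Noor and Yang's Independence of Irrelevant Details and a responsiveness condition. Types then reduce to a trust parameter and a fabrication rule, both possibly unknown. For yes/no signals, this representation follows from the data a standard updating experiment collects: posteriors after sequences of observed signals.

Our third main result determines when an honest source can overcome distrust. With $m$ possible signals, a single randomized design convinces every agent who allows for trust above $m^{-m/(m-1)}$. At that threshold no design convinces all such agents.

Section 2 gives the general representation and Section 3 specializes it. Section 4 explains the proof and classifies the cases that richness excludes. Section 5 studies the long run. Proofs are in the appendices.

*Related Literature.* Shmaya and Yariv (2016), Bohren and Hauser (2023) and Molavi (2025) ask when some Bayesian model rationalizes observed beliefs. Like Noor and Yang, we use variation in the stated experiment to learn what that model must look like. Two papers they discuss treat sequences. Fudenberg and Lanzani (2026) characterize learning about an unknown i.i.d. process from *forecasts of signals*, which we do not observe. Hu (2026) uses posteriors to characterize an agent who is *certain* of the information structure. Gentzkow and Shapiro (2006) and Cheng and Hsiaw (2022) assume particular forms of uncertainty about a source.

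The step from the sure-thing principle to conditional probabilities, for a fixed list of experiments, is due to Billot, Gilboa, Samet and Schmeidler (2005) and, in the form we use, to Hamze Bajgiran and Owhadi (2021). We also use Ryll-Nardzewski's (1957) version of de Finetti's theorem. Barrett and Leifer (2009) prove a de Finetti theorem for systems whose probabilities are given and multilinear; here both properties must be derived. Projective maps enter the study of updating in de Clippel and Zhang (2022) and in Noor and Yang. Kubiś, Morawiec and Zürcher (2020) study the underlying geometry. Our main new step, Lemma 4, turns an ordinal restriction on beliefs about the state into a restriction on almost every unobserved type.

Acemoglu, Chernozhukov and Yildiz (2016) show that slight uncertainty about a fixed signal distribution can prevent agreement. Section 5 shows how far varying the experiment undoes this. Related themes are the variety of evidence (Bovens and Hartmann 2003) and randomization before an adversarial audience (Banerjee, Chassang, Montero and Snowberg 2020).

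## 2. Learning about a Source

### 2.1. Primitives

The state space $\Omega$ and signal space $S$ are finite, with $n=|\Omega|\ge3$ and $m=|S|\ge2$. An experiment is a map $\sigma:\Omega\to\Delta(S)$. The source may state any experiment in a nonempty convex set $\Sigma$ that is open in its affine hull. The leading case is the set $\Sigma^\circ$ of all experiments with positive entries.

A *design* is a list $d=(\sigma_1,\dots,\sigma_T)$ of stated experiments, $T\ge0$. *Evidence* is a pair $(d,E)$ with $\emptyset\ne E\subseteq S^T$: the agent learns the design and that the sequence of reports lies in $E$. She might hear, for example, only that most studies were favorable. When $E$ is a single sequence, we call the evidence a *history* and write $h=((\sigma_1,s_1),\dots,(\sigma_T,s_T))$.

Acts map $\Omega$ into a convex set $X$ of consequences. The primitive is a preference $\succsim_{d,E}$ over acts for each piece of evidence. The empty design gives the ex ante preference.

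**Axiom 0 (SEU).** *There is a nonconstant affine $u:X\to\mathbb R$ such that each $\succsim_{d,E}$ is represented by the expectation of $u\circ f$ under a full-support belief $p(\cdot\mid d,E)$.*

We write $p$ for the prior.

### 2.2. Foundations

The first axiom is Noor and Yang's, applied at each date.

**Axiom 1 (Informational STP).** *Let $d,d',d''$ differ only at date $t$, with $\sigma''_t=\alpha\sigma_t+(1-\alpha)\sigma_t'$ and $\alpha\in(0,1)$. If $f\succsim_{d,E}g$ and $f\succsim_{d',E}g$, then $f\succsim_{d'',E}g$.*

The second is Savage's (1954) principle for uncertainty about what was reported.

**Axiom 2 (Signal STP).** *Let $E$ and $F$ be disjoint. If $f\succsim_{d,E}g$ and $f\succsim_{d,F}g$, then $f\succsim_{d,E\cup F}g$, strictly if either premise is strict.*

Each axiom says that a choice the agent would make however some uncertainty is resolved is one she makes before it is resolved.

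**Axiom 3 (No News).** *Inserting an experiment at any position of the design, with no restriction on its report, leaves the preference unchanged.*

This excludes inference from the mere fact that an experiment was run. It also excludes a belief that the source's reliability drifts with the date. By itself it permits order effects: any rule that skips empty rounds satisfies it on histories.

**Axiom 4 (Richness).** *There are an event $E$ and designs $d^1,d^2,d^3$, differing only at one date, such that for each $i$ some acts satisfy $f\succ_{d^i,E}g$ and $g\succsim_{d^j,E}f$ for both $j\ne i$.*

That is, on at least one occasion, varying one experiment produces three noncollinear posteriors.

A *type* is a function $\theta:\Sigma\to\Delta(S)$. A *source model* is a probability measure $\mu$ over states and types, with the product $\sigma$-algebra. It *represents* the agent if, for all evidence,

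$$
p(\omega\mid d,E)\ \propto\ \int\sum_{(s_1,\dots,s_T)\in E}\ \prod_{t=1}^T\theta(s_t\mid\sigma_t)\ \mu(\omega,d\theta), \tag{1}
$$

and the right side is always positive. For an affine $z:\Sigma\to(0,\infty)$, let

$$
\Theta_z=\{\theta:\ \sigma\mapsto z(\sigma)\,\theta(\cdot\mid\sigma)\text{ is affine}\}.
$$

This is a compact convex subset of a finite-dimensional space.

**Theorem 1.** *Suppose Axioms 0 and 4 hold. Then Axioms 1–3 hold if and only if the agent is represented by some $\mu\in\Delta(\Omega\times\Theta_z)$, for some positive affine $z$. The measure $\mu$ is unique, and $z$ is unique up to scale.*

Since (1) is symmetric in the dates, an agent who satisfies the axioms shows neither primacy nor recency. Since $\mu$ is unique, her bets on the state reveal her forecasts of reports and all her beliefs about the source.

### 2.3. Interpretation of $\theta$

Consider a source who handles a stated experiment $\sigma$ by the following *procedure*.

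1. He draws a state $\psi$ from a distribution $\lambda$. It need not be the true state.
2. He draws a result $r$ from $\sigma(\cdot\mid\psi)$.
3. He reports $s$ with probability $R(s\mid\psi,r)$. With the remaining probability he discards the result and starts again.

**Proposition 1.** *Let $\Sigma=\Sigma^\circ$. Every $\theta\in\Theta_z$ is the report distribution of a procedure whose probability of reporting in a given round is proportional to $z(\sigma)$. Conversely, every such procedure yields a type in $\Theta_z$. If $z$ is constant, no result need be discarded.*

Thus the axioms leave room for three doubts: that the source studied the wrong thing, that he misreported, and that he ran the study until he liked the result. The last doubt is restricted, because all types share the same $z$ up to scale. Without discarding, Proposition 1 is a known decomposition of affine maps on products of simplices; see Barrett (2007).

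Theorem 1 also bears on two points in Noor and Yang. Their most general representation contains a matrix that mixes likelihoods across states, which they read as misperception rather than distrust. Here it reflects doubt about which state was sampled. They also tie Informational STP to trust being constant across announcements. The function $z$, an analogue of Chew's (1983) weight function, shows that it need not be. The type

$$
\theta(\cdot\mid\sigma)=\tau(\sigma)\,\sigma(\cdot\mid\omega)+(1-\tau(\sigma))\,\rho
$$

belongs to $\Theta_z$ whenever $1/\tau=z\ge1$.

## 3. Learning with Limited Trust

From here on, except in Section 4, let $\Sigma=\Sigma^\circ$.

### 3.1. Foundations

Write $fAk$ for the act that equals $f$ on $A\subseteq\Omega$ and $k$ elsewhere. The next axiom is again Noor and Yang's, now stated for histories.

**Axiom 5 (Independence of Irrelevant Details).** *Let $h,h'$ have the same reports, and let $\sigma_t(s_t\mid\omega)=\sigma'_t(s_t\mid\omega)$ for all $t$ and all $\omega\in A$. Then $fAk\succsim_h gAk$ if and only if $fAk\succsim_{h'}gAk$.*

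**Axiom 6 (Responsiveness).** *For every sequence of reports, date $t$ and state $\omega$, some two histories with those reports differ only in $\sigma_t(\cdot\mid\omega)$ and induce different preferences.*

Define the set of *trust types*

$$
\mathcal T=\Big\{(\tau,b)\in\mathbb R\times\mathbb R^S_+:\ \tau+b_s\ge0\ \text{ for all }s,\quad \tau+\sum_s b_s=1\Big\}.
$$

In state $\omega$, type $(\tau,b)$ reports $s$ with probability $\tau\sigma(s\mid\omega)+b_s$. If $\tau\ge0$, he gives the genuine result with probability $\tau$ and otherwise fabricates one. If $\tau<0$, then with probability $(m-1)|\tau|$ he reports a uniformly chosen signal *other* than the genuine result, and otherwise he fabricates.

A *limited-trust representation* consists of measures $\mu_\omega\in\Delta(\mathcal T)$, with means $\bar\tau_\omega=\int\tau\,d\mu_\omega\ne0$, such that

$$
p(\omega\mid d,E)\ \propto\ p(\omega)\int\sum_{(s_1,\dots,s_T)\in E}\ \prod_{t=1}^T\big[\tau\,\sigma_t(s_t\mid\omega)+b_{s_t}\big]\ d\mu_\omega(\tau,b). \tag{2}
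$$

**Theorem 2.** *Axioms 0–3, 5 and 6 hold if and only if there is a limited-trust representation. The measures $\mu_\omega$ are unique.*

Point masses give the two-signal model of Noor and Yang. Two-point measures with one atom at $\tau=1$ describe a source who may be permanently honest. Their quasi-experiments fit our setting when the missing signal is listed in $S$, with $\Sigma$ adjusted accordingly in Theorem 1.

With yes/no signals, coarse evidence can be dispensed with. In place of Axioms 2 and 3 we use two conditions on histories.

**Axiom 7 (Reflection).** *If $f\succsim_{h,(\sigma,s)}g$ for every $s$, then $f\succsim_hg$, strictly if some premise is strict.*

**Axiom 8 (Order Independence).** *Permuting the dates of a history leaves the preference unchanged.*

**Theorem 3.** *Let $m=2$, and let preferences be given only after histories. Then Axioms 0, 1 and 5–8 hold if and only if there is a limited-trust representation on histories. The measures $\mu_\omega$ are unique.*

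### 3.2. When Trust Is Revised

Noor and Yang use two more axioms. *Consistency with Prior* holds at $h$ if, whenever $\sigma(s\mid\cdot)=\sigma'(s\mid\cdot)+\alpha$ with $\alpha>0$, the rankings $f\succ_hg$ and $f\succsim_{h,(\sigma',s)}g$ imply $f\succ_{h,(\sigma,s)}g$. *Homogeneity* says that the preference after a first report $s$ is unchanged when $\sigma(s\mid\cdot)$ is rescaled.

**Proposition 2.** *Suppose there is a limited-trust representation.*

*(a) Consistency with Prior holds at the empty history if and only if $\bar\tau_\omega$ equals a constant $\bar\tau>0$.*

*(b) Given (a), it holds at every history if and only if $\tau=\bar\tau$ almost surely in every state.*

*(c) Given (a), Homogeneity holds if and only if $\tau=1$ almost surely in every state.*

Under (a), the response to a first report is exactly Noor and Yang's formula, with the *means* of $\tau$ and $b$ as parameters. By (b), their axioms can be imposed after every history only on an agent who never learns how often the source is truthful. By (c), their test of complete trust, applied to the first report, certifies complete trust forever.

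## 4. Projective Geometry of Learning

In this section $\Sigma$ is general. Say that a map $\phi$ on a convex set *preserves betweenness* if it sends each segment $[x,y]$ into $[\phi(x),\phi(y)]$. Axiom 1 says that the posterior preserves betweenness in each $\sigma_t$.

The proof of Theorem 1 has three parts. First, Axioms 2 and 3 produce a joint distribution of states and reports for each design, and these distributions are consistent when dates are deleted. This gives (1), but with arbitrary types.

Second, we transfer Axiom 1 from posteriors to types. Later reports reveal the type, and their order supplies a fair coin. Evidence about them can therefore imitate almost any randomized test of the first report and the type. Applying Axiom 1 to all these tests shows that every type treats a mixture of two experiments as the *same* mixture of its responses to them.

Third, this means that $\sigma\mapsto\theta(\cdot\mid\sigma)$ preserves betweenness as a map into $L^2(\mu)$. Such a map is projective unless its image lies on a line. Keeping both cases gives our most general result.

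**Theorem 4.** *Suppose Axiom 0 holds and the agent's posteriors do not all lie on one line. Then Axioms 1–3 hold if and only if she is represented by a source model of one of two kinds:*

*(a) its types lie in $\Theta_z$, for some positive affine $z$;*

*(b) its types have the form $\theta(\cdot\mid\sigma)=(1-\beta(\sigma))\theta^0+\beta(\sigma)\theta^1$, where $\theta^0,\theta^1\in\Delta(S)$ are uncertain and $\beta:\Sigma\to[0,1]$ is a fixed function that is monotone along every segment.*

In case (b) the agent reduces each stated experiment to a single number. Axiom 4 excludes this case.

Three states are needed. With two states and $\Sigma=\Sigma^\circ$, let the agent's odds always be the square of the Bayesian odds. She satisfies Axioms 0–3, which are preserved by increasing transformations of the posterior. But her odds after one report are not a ratio of affine functions, which rules out (a). Her posteriors after the possible first reports trace out a set of dimension at least two as $\sigma$ varies, which rules out (b).

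## 5. Overcoming Distrust

Suppose the state is $\omega^*$ and the source is in fact honest: he draws each report from $\sigma_t(\cdot\mid\omega^*)$. Will an agent with representation (2) learn the state?

Repeating one experiment $\sigma$ is not enough, for the reason found by Acemoglu, Chernozhukov and Yildiz. Fix $\rho\ne\sigma(\cdot\mid\omega^*)$. In every state, let the agent give probability $1-\eta$ to the type $(\tau_0,(1-\tau_0)\rho)$, where $0<\tau_0<1$. Let her give probability $\eta$ to a pure fabricator, who draws from $\rho$ in state $\omega^*$ and from $\sigma(\cdot\mid\omega^*)$ in the other states. Only the other states can then explain the long-run frequencies. Her belief in the truth tends to zero, however close $\tau_0$ is to one and $\eta>0$ is to zero.

Varying the experiment changes this. Say that the agent *allows trust* $\tau_0$ if $\mu_\omega(\tau\ge\tau_0)>0$ for every $\omega$. Her beliefs are otherwise unrestricted. In particular, she may be certain that the source is not honest. Let

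$$
\tau^*=m^{-m/(m-1)},
$$

which is $1/4$ for yes/no signals.

**Theorem 5.** *(a) There is a random sequence of experiments, drawn independently of the state, such that under honest reporting every agent who allows some trust $\tau_0>\tau^*$ learns the state. Almost surely,*

$$
\limsup_{T\to\infty}\frac1T\log\big(1-p(\omega^*\mid h_T)\big)\ \le\ -\frac{m-1}{m}\log\frac{\tau_0}{\tau^*}.
$$

*(b) For each $\omega^*$ there are $m$ agents who allow trust $\tau^*$ and satisfy Consistency with Prior at the empty history, such that after every history at least one of them gives $\omega^*$ probability at most $2/(n+1)$.*

The design in (a) assigns each state a fresh random label and reports the label of the true state, with vanishing noise. A fabricator cannot track these labels, so no wrong state explains the reports better than chance. Part (b) holds after *every* history, so it also covers adaptive designs. The conclusion of (a) relies on Axiom 5: an agent who suspects that the source samples the wrong state has a doubt that such tests cannot remove.

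## Appendix A: Two Geometric Lemmas

The first lemma is Theorem 1 of Hamze Bajgiran and Owhadi (2021), which builds on Billot et al. (2005). We include a proof. The relative interior of a degenerate segment is its single point.

**Lemma 1.** *Let $F$ map the nonempty finite subsets of a set $Y$ into a real vector space, with range not contained in a line. Suppose $F(A\cup B)$ lies in the relative interior of $[F(A),F(B)]$ whenever $A\cap B=\emptyset$. Then there are weights $\pi(y)>0$, unique up to scale, such that $F(A)$ is the $\pi$-weighted average of the $F(y)$, $y\in A$.*

*Proof.* Let $\hat F=(F,1)$. The values at singletons are not collinear. For $F(x)\ne F(y)$, define $r(x,y)>0$ by $\hat F(\{x,y\})\propto\hat F(x)+r(x,y)\hat F(y)$.

If $x,y,v$ have noncollinear values, splitting $\{x,y,v\}$ in three ways gives $r(x,y)=r(x,v)r(v,y)$. The identity extends to three distinct collinear values by using a fourth point off their line.

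Fix $a$ and put $\pi(y)=r(a,y)$ when $F(y)\ne F(a)$. When $F(x)=F(a)$, put $\pi(x)=\pi(y)r(y,x)$ for any such $y$. By the identity, the choice of $y$ is immaterial and $r(x,y)=\pi(y)/\pi(x)$ throughout. This equation also gives uniqueness.

Let $L(A)=\sum_{y\in A}\pi(y)\hat F(y)$. We show $\hat F(A)\propto L(A)$ by induction. The claim holds for $|A|\le2$, and whenever all values on $A$ coincide.

If the values on $A$ are not collinear, consider the spaces $\operatorname{span}\{L(A\setminus x),L(x)\}$ for $x\in A$. Each contains both $\hat F(A)$ and $L(A)$, and they are not all the same plane. The claim follows.

If the values are collinear but not all equal, take $v$ with value off their line. The planes $\operatorname{span}\{L(A\setminus x),L(\{x,v\})\}$ do not all coincide, since the $L(A\setminus x)$ are not all proportional. Hence $\hat F(A\cup v)\propto L(A)+L(v)$. Splitting off $v$ gives the claim. ∎

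**Lemma 2.** *Let $C$ be a finite-dimensional convex set, open in its affine hull. Let $\phi$ map $C$ into a real vector space, preserve betweenness, and have image not contained in a line. Then $z\phi$ is affine for some positive affine $z$, and $z$ is unique up to scale.*

*Proof.* We use the following consequence of betweenness:

(†) If $\phi(x)\ne\phi(y)$, then $\phi$ sends the whole chord of $C$ through $x,y$ into the line through $\phi(x),\phi(y)$.

*Step 1. Betweenness is strict.* This step follows an argument in Appendix A of Noor and Yang. Suppose $y$ lies strictly between $x$ and $v$, with $\phi(y)=\phi(x)\ne\phi(v)$. Choose $w$ with $\phi(w)$ off the line through these values. By (†), $w$ is off the line through $x,v$. Work in the section of $C$ by the plane through $x,v,w$.

Let $A$ be the set of points sent into the line through $\phi(x),\phi(w)$. It is convex and omits $v$. By (†) it contains the open chords through $x,w$ and through $y,w$. These cross at $w$, so $x$ and $w$ are interior to $A$.

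The complement of $A$ has nonempty interior. So for any interior point $a$ of $A$, we can choose $v_1,v_2\notin A$ not collinear with $a$. By (†), $\phi$ is constant on the intersection of $A$ with any line through $v_1$ or $v_2$. Every point near $a$ is reached from $a$ by two short steps along such lines. Hence $\phi$ is locally constant, and so constant, on the interior of $A$. This contradicts $\phi(x)\ne\phi(w)$.

*Step 2. Representation.* Assign to each nonempty finite subset of $C\times\mathbb N$ the value of $\phi$ at the average of its first coordinates. By Step 1, Lemma 1 applies. Pairing a copy of $x$ with a point of different value shows that all copies of $x$ have the same weight $z(x)$. Put $\ell(x)=z(x)(\phi(x),1)$.

If $c$ is the midpoint of $x,y$, then $\ell(x)+\ell(y)=\kappa\ell(c)$ for some $\kappa$. Comparing the lists $(x,y,v)$ and $(c,c,v)$, with $\phi(v)\ne\phi(c)$, gives $\kappa=2$. So $\ell$ satisfies Jensen's equation. Its last coordinate $z$ is positive, hence affine. On each segment $\ell$ is then bounded and lies in a two-dimensional space, so it too is affine.

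Finally, when $\phi(x)\ne\phi(y)$, the value at the midpoint determines $z(x)/z(y)$. This gives uniqueness. ∎

## Appendix B: Proof of Theorems 1 and 4

Every vector in $\mathbb R^\Omega$ is a positive multiple of the utility difference of two acts. By separation, Axiom 1 is therefore equivalent to preservation of betweenness in each $\sigma_t$. Likewise, Axiom 2 says that $p(\cdot\mid d,E\cup F)$ lies in the relative interior of the segment joining $p(\cdot\mid d,E)$ and $p(\cdot\mid d,F)$.

### B.1. Constructing the Source Model

Call a family of probabilities $P_d$ on $\Omega\times S^T$ *consistent* if summing out any date gives the probability for the shortened design.

**Lemma 3.** *For a consistent family there is a unique source model $\mu$ with*

$$
P_d(\omega,s_1,\dots,s_T)=\int\prod_t\theta(s_t\mid\sigma_t)\,\mu(\omega,d\theta).
$$

*Proof.* We use Ryll-Nardzewski's theorem (Kallenberg 2005, Theorem 1.1): an infinite sequence with values in a finite set, all of whose subsequences have the same law, is a mixture of i.i.d. sequences.

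Fix a finite $\Sigma_0\subset\Sigma$. Consider the infinite design that repeats a block listing each element of $\Sigma_0$ once. Consistency defines a joint law of the state and all reports. Given the state, every subsequence of blocks has the same law. So the blocks are i.i.d. given a random $\nu\in\Delta(S^{\Sigma_0})$. Let $\theta(\cdot\mid\sigma)$ be the marginals of $\nu$.

Any design from $\Sigma_0$ is obtained by keeping one date from each of $T$ successive blocks. Consistency then gives the formula.

The formula specifies all moments of $(\theta(\cdot\mid\sigma))_{\sigma\in\Sigma_0}$ on each state, so it determines their joint law with the state. These laws are therefore compatible as $\Sigma_0$ varies. Kolmogorov's extension theorem gives $\mu$. ∎

Assume Axioms 0–3, and that three pieces of evidence give noncollinear posteriors. Let $d^*$ concatenate their designs. By Axiom 3, all three posteriors arise under $(d,d^*)$, for any $d$.

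Lemma 1 gives a unique probability on $\Omega$ and the reports of $(d,d^*)$ whose conditionals are the agent's posteriors. Let $P_d$ be its marginal on $\Omega$ and the reports of $d$. By Axiom 3, $P_d$ yields the posteriors for $d$.

Summing out a date of $d$ yields, by Axiom 3, the posteriors for the shortened design followed by $d^*$. Uniqueness in Lemma 1 shows that $(P_d)$ is consistent. Lemma 3 now gives a source model $\mu$ satisfying (1). Any other representing model must give the same probabilities for each $(d,d^*)$, so $\mu$ is unique.

### B.2. From Posteriors to Types

**Lemma 4.** *If $\sigma''$ lies between $\sigma$ and $\sigma'$, there is a constant $\gamma\in[0,1]$ such that, $\mu$-almost surely,*

$$
\theta(\cdot\mid\sigma'')=(1-\gamma)\,\theta(\cdot\mid\sigma)+\gamma\,\theta(\cdot\mid\sigma'). \tag{3}
$$

*Proof.* Restrict types to a finite set $\Sigma_0$ containing $\sigma,\sigma',\sigma''$ and the experiments in $d^*$. Let $Q(B)=(\mu(\omega,B))_\omega$, an $\mathbb R^\Omega$-valued measure on restricted types. Its values span a space $W$ of dimension at least three, because $W$ contains the posteriors under $d^*$. Let $V$ be the finite set of types that report deterministically under every experiment in $\Sigma_0$.

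For a bounded Borel function $e(s,\theta)$, put

$$
N(e)=\int\sum_s e(s,\theta)\,\theta(s\mid\sigma)\,Q(d\theta).
$$

Define $N'$ and $N''$ in the same way from $\sigma'$ and $\sigma''$. Let $D'=N'-N$ and $D''=N''-N$. Call $e$ a *test* if it takes values in $[0,1]$, and in $\{0,1\}$ when $\theta\in V$.

*Step 1. If $e$ is a test and $N(e),N'(e)\ne0$, then $N''(e)$ is a nonnegative combination of $N(e)$ and $N'(e)$.*

Let $\xi$ consist of infinitely many reports from each experiment in $\Sigma_0$, conditionally independent given the state and type. By the law of large numbers, $\theta$ is almost surely a function of $\xi$.

If $\theta\notin V$, take the first experiment in $\Sigma_0$ under which $\theta$ is not deterministic. Split its reports into consecutive pairs and delete the pairs with equal entries. For each remaining pair, record whether it increases in a fixed ordering of $S$. Given the state and type, these records are independent fair bits; this is von Neumann's (1951) device. They define a uniform variable $U(\xi)$. If $\theta\in V$, put $U=1/2$.

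Now precede $\xi$ by one report $s$ from $\sigma$, $\sigma'$ or $\sigma''$, and consider the event $\{U<e(s,\theta)\}$. Its joint probabilities with the states are $N(e)$, $N'(e)$ and $N''(e)$, respectively.

Approximate this event, under all three laws at once, by events involving finitely many reports. Axiom 1 gives the claim for each approximation. The coefficients stay bounded, because the vectors are nonnegative and their limits $N(e),N'(e)$ are nonzero. So the claim passes to the limit.

*Step 2. A local form of (3).* For a test $e$, let $W(e)$ be the span of the vectors $\int a\,dQ$, over functions $a$ of $\theta$ alone for which $e+a$ is a test. We claim:

(‡) If $W(e)$, $D'(e)$ and $D''(e)$ together span at least three dimensions, then $D''(e)=cD'(e)$ for some $c\in[0,1]$.

Adding $a$ changes $N$ by $\int a\,dQ$ and leaves $D',D''$ unchanged. By Step 1, the vectors $N,D',D''$ are linearly dependent at every test; this is trivial if $N$ or $N'$ vanishes. If $D'(e),D''(e)$ were independent, their span would contain every $N(e+a)$, and hence $W(e)$. That contradicts the hypothesis.

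So $D'(e),D''(e)$ lie in a one-dimensional space, and some $N=N(e+a)$ lies outside it. Step 1 gives $N+D''=c_0N+c(N+D')$ with $c_0,c\ge0$. Thus $c_0+c=1$ and $D''=cD'$.

*Step 3. Types outside $V$.* Let $e_0$ equal $1/2$ off $V$ and $0$ on $V$, so that $D'(e_0)=D''(e_0)=0$. If $k$ is bounded and vanishes on $V$, then $W(e_0+\varepsilon k)=W$ for small $\varepsilon$. By (‡), $D''(k)$ is a multiple of $D'(k)$, with coefficient in $[0,1]$.

On the space of such $k$, therefore, $D''$ factors through $D'$ by a linear map for which every nonzero vector is an eigenvector. Hence $D''=\gamma_0D'$ there, for a single $\gamma_0\in[0,1]$. Taking indicators for $k$ gives (3), with $\gamma_0$, almost everywhere off $V$.

*Step 4. Types in $V$.* Call $v\in V$ *moving* if $Q(v)\ne0$ and its reports $s,s',s''$ under $\sigma,\sigma',\sigma''$ are not all equal. Changing $e_0$ at $v$ to the indicator of $F\subseteq S$ adds

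$$
(1_F(s')-1_F(s))\,Q(v)\ \text{ to }D',\qquad (1_F(s'')-1_F(s))\,Q(v)\ \text{ to }D''.
$$

For the resulting test, $W(e)$ and $Q(v)$ span $W$. If $s''\notin\{s,s'\}$, the choice $F=\{s''\}$ gives $D'=0$ and $D''=Q(v)$, contradicting (‡). So (3) holds at each moving $v$, with a coefficient $\gamma_v\in\{0,1\}$.

If there is no moving type, we are done. Otherwise, exchanging $\sigma$ and $\sigma'$ if necessary, suppose $\gamma_v=0$ for some moving $v$. We show that (3) holds with $\gamma=0$.

If it does not, one of two things happens. Either another moving type $v'$ has $\gamma_{v'}=1$, or $\gamma_0>0$ and $D'(k)\ne0$ for some $k$ vanishing on $V$. In the first case, change $e_0$ at $v'$ to the indicator of its report under $\sigma'$. In the second, add $\varepsilon k$ to $e_0$. We obtain a test with $D'=\delta\ne0$ and $D''=c\delta$. In the first case $c=1$ and $\delta=Q(v')$. In the second, $c=\gamma_0>0$ and $\delta$ is as small as we like.

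Now change this test at $v$ to the indicator of $s'$, or of $s$. This gives tests $e_\pm$ with

$$
D'(e_\pm)=\delta\pm Q(v),\qquad D''(e_\pm)=c\delta.
$$

Each pair spans a space containing $\delta$ and $Q(v)$, so (‡) applies. Thus $c\delta=c_\pm(\delta\pm Q(v))$ with $c_\pm\in(0,1]$. Equivalently, $\pm Q(v)=(c/c_\pm-1)\delta$. One of these two coefficients is negative, and both are at least $c-1$. Hence

$$
\|Q(v)\|\le(1-c)\|\delta\|.
$$

This fails if $c=1$ or if $\delta$ is small. ∎

### B.3. Completing the Proofs

By Lemma 4, the map $\Phi(\sigma)=\theta(\cdot\mid\sigma)\in L^2(\mu;\mathbb R^S)$ preserves betweenness.

Suppose its image is not in a line. By Lemma 2, $z\Phi$ is affine for some positive affine $z$. Let $K$ be the random affine function that agrees with $z\theta$ on an affine basis in $\Sigma$. For each $\sigma$, we have $K(\sigma)=z(\sigma)\theta(\cdot\mid\sigma)$ almost surely. Almost surely, $K/z$ is $\Delta(S)$-valued on a countable dense subset of $\Sigma$, and so on all of $\Sigma$. The joint law of the state and $K/z$ gives case (a).

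Suppose instead that the image is in a line. It is bounded, so its closed convex hull is a segment $[\theta^0,\theta^1]$. The endpoints are $\Delta(S)$-valued, being $L^2$ limits of such variables. The position $\beta(\sigma)$ on the segment preserves betweenness, so it is monotone along segments of $\Sigma$. This is case (b).

Conversely, (1) implies Axiom 2 by additivity and positivity. It implies Axiom 3 because $\sum_s\theta(s\mid\sigma)=1$. In case (a), equation (3) holds for $\sigma''=\alpha\sigma+(1-\alpha)\sigma'$ with $\gamma=(1-\alpha)z(\sigma')/z(\sigma'')$. In case (b) it holds by monotonicity of $\beta$. Since $\gamma$ does not depend on the type, substituting (3) into (1) gives Axiom 1. This proves Theorem 4.

For Theorem 1, note that the right side of (1) is linear in $\Phi(\sigma_t)$. If the image of $\Phi$ were in a line, varying $\sigma_t$ would give only collinear posteriors, contrary to Axiom 4. So case (a) holds. Uniqueness of $\mu$ was shown in B.1, and uniqueness of $z$ follows from Lemma 2. ∎

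## Appendix C: Proof of Theorems 2 and 3

For a history with report sequence $w=(s_1,\dots,s_T)$, write $x_\omega=(\sigma_t(s_t\mid\omega))_t$. These vectors range independently over $(0,1)^T$. *Multi-affine* means affine in each date's argument separately.

**Lemma 5.** *Suppose Axioms 0, 1, 5 and 6 hold on histories, and fix $w$.*

*(a) There are positive multi-affine functions $G_{\omega,w}$, each depending on every coordinate, with $p(\omega\mid h)\propto G_{\omega,w}(x_\omega)$.*

*(b) Any positive vector function that is multi-affine in the experiments and proportional to the posterior is a constant multiple of $(G_{\omega,w}(x_\omega))_\omega$.*

*Proof.* (a) By Axiom 5, the odds of $\omega$ against $\psi$ are a function $O_{\omega\psi}(x_\omega,x_\psi)$. Fix $x^0$, and let $q$ be the posterior when every $x_\omega$ equals $x^0$. Put $G_\omega(x)=O_{\omega\psi}(x,x^0)\,q(\psi)$. The identity $O_{\omega\psi}O_{\psi\chi}=O_{\omega\chi}$ and $n\ge3$ show that this does not depend on $\psi\ne\omega$, and that $O_{\omega\psi}=G_\omega/G_\psi$. By Axiom 6, each $G_\omega$ depends on each coordinate.

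Fix a date $t$ and a state $\omega$. Fix the other coordinates of $x_\omega$ arbitrarily. For each $\psi\ne\omega$, fix the other coordinates of $x_\psi$ so that $G_\psi$ is nonconstant in coordinate $t$. The posterior is now a function of the date-$t$ likelihoods $y\in(0,1)^\Omega$, and it preserves betweenness. Its image is not in a line, since two states' odds against $\omega$ vary independently. By Lemma 2, it is proportional to a positive affine vector $L(y)$.

For distinct $\chi,\psi$, the ratio $L_\chi/L_\psi$ is nonconstant and depends only on $(y_\chi,y_\psi)$. Differentiating in any other coordinate shows that neither $L_\chi$ nor $L_\psi$ depends on it; otherwise the two would be proportional. Using two choices of $\psi$, we find that $L_\chi$ depends only on $y_\chi$. The ratio $L_\chi/G_\chi$ is the same for every $\chi$ and depends only on $y_\chi$. So it is constant, and $G_\omega$ is affine in coordinate $t$.

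(b) Let $A=\kappa G$ be such a function, and vary the experiment at one date. If $G$ takes linearly independent values at two experiments, evaluating at their midpoint shows that $\kappa$ agrees at the two. For generic values of the other dates, $G$ takes two independent values, so $\kappa$ is constant in that date. By continuity, $\kappa$ is constant. ∎

**Lemma 6.** *Let $\mu$ be a source model. Suppose that, for all $\omega$ and $s$, the integral $\int\theta(s\mid\sigma)\theta(s\mid\sigma')\,\mu(\omega,d\theta)$ is a bi-affine function of $\sigma(s\mid\omega)$ and $\sigma'(s\mid\omega)$. Then, given $\omega$, there is a random $(\tau,b)\in\mathcal T$ such that, for each $\sigma$ and $s$, almost surely $\theta(s\mid\sigma)=\tau\sigma(s\mid\omega)+b_s$.*

*Proof.* If $\sum_ia_i=0$ and $\sum_ia_i\sigma_i(s\mid\omega)=0$, the hypothesis shows that $\sum_ia_i\theta(s\mid\sigma_i)$ has zero norm in $L^2(\mu(\omega,\cdot))$. Hence $\theta(s\mid\sigma)=\tau_s\sigma(s\mid\omega)+b_s$ for some random $\tau_s,b_s$. These expressions sum to one for every $\sigma$. So the $\tau_s$ equal a common $\tau$, and $\tau+\sum_sb_s=1$. Letting $\sigma(s\mid\omega)$ tend to $0$ and to $1$ gives the inequalities defining $\mathcal T$. ∎

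### C.1. Proof of Theorem 2

Assume the axioms. Lemma 5(a) implies Axiom 4, so Theorem 1 gives $z$ and $\mu$. By Lemma 5(b),

$$
\int\prod_t z(\sigma_t)\theta(s_t\mid\sigma_t)\,\mu(\omega,d\theta)=C_w\,G_{\omega,w}(x_\omega)
$$

for constants $C_w$. Take $T=1$ and sum over reports. Then $z(\sigma)p(\omega)$ depends only on $\sigma(\cdot\mid\omega)$. This holds for every $\omega$, so $z$ is constant.

The case $T=2$ now verifies the hypothesis of Lemma 6, which gives (2). Axiom 6 with $T=1$ gives $\bar\tau_\omega\ne0$. Uniqueness follows from Theorem 1.

Conversely, assume (2). A type with $\tau\ne0$ has $\tau x+b_s>0$ for all $x\in(0,1)$, so all posteriors have full support. Axioms 1–3 follow as in B.3, and Axiom 5 is immediate.

For Axiom 6, we show that $\int\prod_t(\tau x_t+b_{s_t})\,d\mu_\omega$ depends on each $x_t$. For $T=1$ its slope is $\bar\tau_\omega\neq0$. For even $T$, its derivative in all coordinates is $\int\tau^T d\mu_\omega>0$. For odd $T\ge3$, its derivative in all coordinates except $j$ is $\int\tau^{T-1}(\tau x_j+b_{s_j})\,d\mu_\omega>0$, and $j$ is arbitrary. ∎

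### C.2. Proof of Theorem 3

Necessity follows from Theorem 2 and the form of (2). For sufficiency, let $S=\{0,1\}$, take $G$ from Lemma 5, and put $G_{\omega,\emptyset}=p(\omega)$.

*Step 1. Recovering forecasts.* Fix $w$. Let $W_\omega\subseteq\mathbb R^3$ be the span of the vectors

$$
\big(G_{\omega,w}(x),\ G_{\omega,w0}(x,1-y),\ G_{\omega,w1}(x,y)\big),
$$

as $x$ and $y=\sigma(1\mid\omega)$ vary. It has dimension at least two, since the last entry depends on $y$ and the first does not.

By Axiom 7, any choice of one such vector for each state is annihilated by some $(-1,c_0,c_1)$ with $c_0,c_1>0$. So the determinant vanishes on $W_\omega\times W_\psi\times W_\chi$ for distinct states. If $W_\omega+W_\psi=\mathbb R^3$, the cross products of their vectors would span $\mathbb R^3$, forcing $W_\chi=0$. Hence all the $W_\omega$ are the same plane.

Some choice of vectors spans that plane. It therefore has a unique normal of the form $(-1,c_{w0},c_{w1})$, and $c_{w0},c_{w1}>0$. Put $C_\emptyset=1$ and $C_{ws}=C_wc_{ws}$, and define $P(h)=(C_wG_{\omega,w}(x_\omega))_\omega$. Then

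$$
P(h,(\sigma,0))+P(h,(\sigma,1))=P(h). \tag{4}
$$

The constants $C_w$ are the only ones with this property and $C_\emptyset=1$.

*Step 2. Exchanging the last two dates.* By Axiom 8 and Lemma 5(b),

$$
P(h,(\sigma,s),(\sigma',s'))=\kappa_{ss'}\,P(h,(\sigma',s'),(\sigma,s)),
$$

where $\kappa_{ss'}$ depends only on the reports. Taking $\sigma=\sigma'$ gives $\kappa_{00}=\kappa_{11}=1$. Also $\kappa_{01}\kappa_{10}=1$. Let $\kappa=\kappa_{10}$.

Fix $\omega$ and $h$. Write $F_s(y)$ and $F_{ss'}(y,y')$ for the $\omega$-coordinates of $P(h,(\sigma,s))$ and $P(h,(\sigma,s),(\sigma',s'))$, where $y=\sigma(1\mid\omega)$ and $y'=\sigma'(1\mid\omega)$. By (4),

$$
F_{11}+F_{10}=F_1(y),\qquad F_{00}+F_{10}/\kappa=F_0(y').
$$

Therefore $F_1(y)-\kappa F_0(y')=F_{11}-\kappa F_{00}$ is symmetric in $y,y'$. It follows that $F_1+\kappa F_0$ is constant. So is $F_1+F_0$, by (4). For a suitable $h$, the function $F_0$ is not constant. Hence $\kappa=1$.

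*Step 3. Conclusion.* Suppose an exchange of adjacent dates leaves $P$ unchanged for the report sequence $w$. For $w0$ and $w1$, the same exchange multiplies $P$ by constants. Equation (4) holds both before and after the exchange, so uniqueness in Step 1 makes these constants equal to one.

By induction, $P$ is invariant under all permutations of dates. Together with (4), this makes it a consistent family. Lemmas 3 and 6 give (2), and Axiom 6 gives $\bar\tau_\omega\ne0$.

Any other representation yields the same $P$, by Lemma 5(b) and Step 1. By Lemma 3 it has the same measures $\mu_\omega$. ∎

## Appendix D: Proof of Propositions 1–2 and Theorem 5

### D.1. Proof of Proposition 1

One round of a procedure reports $s$ with probability $\sum_{\psi,r}\lambda(\psi)\sigma(r\mid\psi)R(s\mid\psi,r)$. This is affine in $\sigma$, and $\theta$ is its normalization. That proves the converse.

Now take $\theta\in\Theta_z$ and write

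$$
z(\sigma)\theta(s\mid\sigma)=c_s+\sum_{\psi,r}k_s(\psi,r)\,\sigma(r\mid\psi),
$$

with $\min_rk_s(\psi,r)=0$ for each $\psi$. Approaching the deterministic experiment that selects these minimizers shows $c_s\ge0$. Absorb $c_s$ into the coefficients of one state, so that $k_s\ge0$ and there is no constant term.

Let $a(\psi)=\max_r\sum_sk_s(\psi,r)$. Take $\lambda\propto a$, and $R(s\mid\psi,r)=k_s(\psi,r)/a(\psi)$ wherever $a(\psi)>0$. This procedure yields $\theta$. If $z$ is constant, then $\sum_sk_s(\psi,r)$ does not depend on $r$, so nothing is discarded. ∎

### D.2. Proof of Proposition 2

Let $q=p(\cdot\mid h)$. Let $\tau_h(\omega)$ and $b_{h,s}(\omega)$ be the posterior means of $\tau$ and $b_s$ given $h$ and $\omega$. After a further report $s$ with likelihood vector $x$, the posterior is proportional to

$$
L(x)=\big(q(\omega)[\tau_h(\omega)x_\omega+b_{h,s}(\omega)]\big)_\omega .
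$$

Suppose no $\tau_h(\omega)$ vanishes, so that $L$ has open image. By separation, Consistency with Prior at $h$ requires $L(x+\alpha\mathbf1)=aL(x)+cq$, with $a\ge0$ and $c>0$, whenever $L(x)$ is not proportional to $q$. Thus $(q(\omega)\tau_h(\omega))_\omega$ lies in $\operatorname{span}\{L(x),q\}$ for all such $x$. Since $n\ge3$, the function $\tau_h$ is constant. Then $c=\alpha\tau_h$, so it is positive. Conversely, a positive constant $\tau_h$ gives the axiom. This proves (a) and the "if" part of (b).

For "only if", take $h=(\sigma,s)$ and $x=\sigma(s\mid\omega)$. Then

$$
\tau_h(\omega)=\frac{\int\tau(\tau x+b_s)\,d\mu_\omega}{\int(\tau x+b_s)\,d\mu_\omega}.
$$

This vanishes for at most one $x$. Likelihoods vary independently across states, so it must equal a constant $t_s$. Comparing coefficients gives $\int\tau^2d\mu_\omega=t_s\bar\tau$ and $\int\tau b_s\,d\mu_\omega=t_s\int b_s\,d\mu_\omega$. The first equation makes all $t_s$ equal to some $t$. Adding the equations and using $\tau+\sum_sb_s=1$ gives $t=\bar\tau$. So $\tau$ has variance zero.

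For (c), Homogeneity makes $(\int b_s\,d\mu_\omega)_\omega$ proportional to every likelihood vector, hence zero. So $b=0$ and $\tau=1$ almost surely. The converse is immediate. ∎

### D.3. Proof of Theorem 5

(a) Draw labels $a_t(\omega)$ independently and uniformly from $S$, and let

$$
\sigma_t(s\mid\omega)=(1-2^{-t})\,1\{s=a_t(\omega)\}+2^{-t}/m .
$$

Put

$$
M_T(\omega)=m^T\int\prod_{t\le T}\big[\tau\sigma_t(s_t\mid\omega)+b_{s_t}\big]\,d\mu_\omega ,
$$

so that $p(\omega\mid h_T)\propto p(\omega)M_T(\omega)$.

Let $\psi\ne\omega^*$. The report $s_t$ is uniform, and independent of the past and of $\sigma_t(\cdot\mid\psi)$. For each type, $m[\tau\sigma_t(s_t\mid\psi)+b_{s_t}]$ therefore has conditional mean one. So $M_T(\psi)$ is a nonnegative martingale, and it is almost surely bounded.

Now consider $\omega^*$. By the Borel–Cantelli lemma, $s_t=a_t(\omega^*)$ for all but finitely many $t$. Hence $c=\prod_t\sigma_t(s_t\mid\omega^*)$ is almost surely positive. Let $N_s$ count the reports equal to $s$ up to date $T$. For a type with $\tau\ge\tau_0$,

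$$
\prod_{t\le T}\big[\tau\sigma_t(s_t\mid\omega^*)+b_{s_t}\big]\ \ge\ c\prod_s(\tau+b_s)^{N_s}\ \ge\ c\,\tau_0^{\,T-\min_sN_s}.
$$

The first inequality uses $b\ge0$. The second holds because $\sum_sN_s\log(\tau+b_s)$ is concave in $b$. It is therefore minimized when all of the mass $1-\tau$ is placed on one signal.

Since $N_s/T\to1/m$ and $\mu_{\omega^*}(\tau\ge\tau_0)>0$,

$$
\liminf_T\frac1T\log M_T(\omega^*)\ \ge\ \log m+\frac{m-1}{m}\log\tau_0\ =\ \frac{m-1}{m}\log\frac{\tau_0}{\tau^*}.
$$

Together with the bound for the other states, this proves (a).

(b) Index the agents by $r\in S$, and give each a uniform prior over states. In every state, agent $r$ assigns probability $1/2$ to each of $\tau=\tau^*$ and $\tau=0$. In state $\omega^*$, she believes that fabricated reports always equal $r$. In the other states, she believes that they are uniform. By Proposition 2(a), she satisfies Consistency with Prior at the empty history.

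Take any history of length $T$, and let $r$ be a least frequent signal in it. At least $T(m-1)/m$ reports differ from $r$. For agent $r$, each of them has probability at most $\tau^*$ under either type in state $\omega^*$. So the history has likelihood at most

$$
(\tau^*)^{T(m-1)/m}=m^{-T}
$$

in that state. In each other state, the uniform fabricator alone contributes $m^{-T}/2$. Her posterior on $\omega^*$ is therefore at most $1/(1+(n-1)/2)=2/(n+1)$. ∎

## References

Acemoglu, D., V. Chernozhukov and M. Yildiz (2016): "Fragility of Asymptotic Agreement under Bayesian Learning," *Theoretical Economics*, 11.

Banerjee, A., S. Chassang, S. Montero and E. Snowberg (2020): "A Theory of Experimenters: Robustness, Randomization, and Balance," *American Economic Review*, 110.

Barrett, J. (2007): "Information Processing in Generalized Probabilistic Theories," *Physical Review A*, 75.

Barrett, J. and M. Leifer (2009): "The de Finetti Theorem for Test Spaces," *New Journal of Physics*, 11.

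Billot, A., I. Gilboa, D. Samet and D. Schmeidler (2005): "Probabilities as Similarity-Weighted Frequencies," *Econometrica*, 73.

Bovens, L. and S. Hartmann (2003): *Bayesian Epistemology*, Oxford University Press.

Cheng, I.-H. and A. Hsiaw (2022): "Distrust in Experts and the Origins of Disagreement," *Journal of Economic Theory*, 200.

Chew, S. H. (1983): "A Generalization of the Quasilinear Mean with Applications to the Measurement of Income Inequality and Decision Theory Resolving the Allais Paradox," *Econometrica*, 51.

de Clippel, G. and X. Zhang (2022): "Non-Bayesian Persuasion," *Journal of Political Economy*, 130.

Gentzkow, M. and J. Shapiro (2006): "Media Bias and Reputation," *Journal of Political Economy*, 114.

Hamze Bajgiran, H. and H. Owhadi (2021): "Aggregation of Models, Choices, Beliefs, and Preferences," arXiv:2111.11630.

Kallenberg, O. (2005): *Probabilistic Symmetries and Invariance Principles*, Springer.

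Kubiś, W., J. Morawiec and T. Zürcher (2020): "Monotone Mappings and Lines," arXiv:2004.14301.

Noor, J. and Y. Yang (2026): "Belief Updating without Complete Trust," arXiv:2609.04622.

Ryll-Nardzewski, C. (1957): "On Stationary Sequences of Random Variables and the de Finetti's Equivalence," *Colloquium Mathematicum*, 4.

Savage, L. J. (1954): *The Foundations of Statistics*, Wiley.

Shmaya, E. and L. Yariv (2016): "Experiments on Decisions under Uncertainty: A Theoretical Framework," *American Economic Review*, 106.

von Neumann, J. (1951): "Various Techniques Used in Connection with Random Digits," *National Bureau of Standards Applied Mathematics Series*, 12.

Bohren and Hauser (2023), Fudenberg and Lanzani (2026), Hu (2026) and Molavi (2025) are cited as they are described in Noor and Yang (2026).
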